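\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}
\newtheorem{cor}{Corollary}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Pw}{\mathcal P_\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The exact growth gap]{The exact growth gap for diffeomorphisms of the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a diffeomorphism of the interval without hyperbolic fixed points, whose derivative has modulus of continuity $O(\omega)$. We prove that the derivatives of $f^{\pm n}$ are bounded by $n^2\exp\bigl(C\sum_{k\le n}\omega(\ell_k)\bigr)$ for some summable sequence $(\ell_k)$. Conversely, every expression of this form is a lower bound, at all times $n$, for some such $f$. This determines, for every $\omega$, exactly which rates of growth can be reached, and sharpens results of Borichev and Buhovski--Muraviev. In particular, the growth is always polynomial if and only if $\omega(t)=O(t\log(e/t))$, and in that case it is at most $n^{2+o(1)}$.
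\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Diff_0[0,1]$ be the group of $C^1$-diffeomorphisms of $[0,1]$ that keep both end points fixed. The \emph{growth sequence} of an element $f$ is
\[
\Gamma_n(f)=\max\{\|(f^n)'\|_\infty,\|(f^{-n})'\|_\infty\}=\exp\|\log (f^n)'\|_\infty .
\]
The question of which growth rates occur in a given class of diffeomorphisms goes back to D'Ambra and Gromov \cite{DG}. The limit $\gamma(f)=\lim\Gamma_n(f)^{1/n}$ exists, and it equals $1$ precisely when $f'=1$ on $\Fix(f)$; see \cite{PS}. A class has a \emph{growth gap} if its elements with $\gamma(f)=1$ obey a common subexponential bound, up to a constant depending on $f$. There is no gap in the class $C^1$ \cite{B}. For smoother classes, Polterovich--Sodin and Borichev proved the following.

\begin{thm}[\cite{PS,B}]\label{T:PSB}
Let $f\in\Diff_0[0,1]$ and $\gamma(f)=1$. If $f'$ is Lipschitz, then $\Gamma_n(f)=O(n^2)$. If $f'$ is H\"older of exponent $\alpha\in(0,1)$, then $\log\Gamma_n(f)=O(n^{1-\alpha})$.
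\end{thm}

In the class $C^2$ the limit of $\Gamma_n(f)/n^2$ is now known, by work of Borichev \cite{B}, Watanabe \cite{W} and Dinamarca--Navas \cite{DN}. A form of the H\"older estimate with explicit constants appears in \cite{N}.

Now let $\omega\not\equiv0$ be a modulus of continuity. It is comparable to a concave modulus $\omega^*$ \cite[Lemma 1]{BM}, and hence to $\frac12(t+\omega^*(t)/\omega^*(1))$. So we lose nothing by assuming throughout that \emph{$\omega$ is an increasing concave homeomorphism of $[0,1]$}. Then $\omega(t)/t$ is non-increasing and $\omega(t)\ge t$. The group $\Diff_0^\omega[0,1]$ consists of those $f\in\Diff_0[0,1]$ for which
\begin{equation}\label{E:M}
|f'(x)-f'(y)|\le M\omega(|x-y|),\qquad x,y\in[0,1],
\end{equation}
with some $M=M(f)$. We put
\[
\Pw=\{f\in\Diff_0^\omega[0,1]:\gamma(f)=1\}.
\]
To our knowledge, the best estimate for general $\omega$ is that of Buhovski and Muraviev.

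\begin{thm}[{\cite[Theorems 4 and 5]{BM}}]\label{T:BM}
For $f\in\Pw$ and $n\ge2$,
\begin{equation}\label{E:BM}
\log\Gamma_n(f)\le\log\frac{n}{\omega^{-1}(2/n)}+C(f)\,n\,\omega\Bigl(\frac1n\Bigr).
\end{equation}
If $\omega(t)/t^\alpha$ decreases near $0$ for some $\alpha\in(0,1)$, then the first term can be omitted.
\end{thm}

The known examples do not match this bound. Under the last assumption they reach $n^{1-\eps}\omega(1/n)$ \cite[Theorem 7]{BM}, extending the H\"older examples of \cite{B}. For certain $\omega(t)=o(t\log(e/t))$ they reach the first term of \eqref{E:BM} up to a factor $1-\eps$ \cite[Theorem 6]{BM}. Neither construction covers $\omega(t)\asymp t\log^\beta(e/t)$ with $\beta\ge1$.

We close these gaps for all moduli. Call a sequence $\ell=(\ell_k)_{k\ge1}$ \emph{admissible} if it takes values in $(0,1]$, is non-increasing, and is summable. Write
\[
S_n(\ell)=\sum_{k=1}^n\omega(\ell_k).
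\]
Our first result is the upper bound.

\begin{thm}\label{T:upper}
For every $f\in\Pw$ there are an admissible sequence $\ell$ with $\sum\ell_k\le4$ and a constant $C$ such that
\[
\log\Gamma_n(f)\le 2\log n+C\,S_n(\ell),\qquad n\ge1.
\]
The constant $C$ depends only on $\Gamma_1(f)$ and on the constant $M$ in \eqref{E:M}.
\end{thm}

The second result says that no bound of this form can be spared.

\begin{thm}\label{T:lower}
For every admissible sequence $\ell$ and every $K>0$ there are $f\in\Pw$ with $\Fix(f)=\{0,1\}$ and a constant $C$ such that
\[
2\log n+K\,S_n(\ell)\le\log\Gamma_n(f)\le2\log n+C\,S_n(\ell),\qquad n\ge1.
\]
\end{thm}

Since $K$ is arbitrary, the two theorems describe exactly the sequences that lie below a growth sequence from $\Pw$. The description can be turned into a convergence test.

\begin{cor}\label{C:test}
Let $a_n>0$ satisfy $\log a_n\le O(n)$. Let $(b_n)_{n\ge0}$ be the least non-decreasing concave sequence with $b_0=0$ and $b_n\ge\log(a_n/n^2)$ for $n\ge1$. There exists $f\in\Pw$ with $\Gamma_n(f)\ge a_n$ for all $n\ge1$ if and only if
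\[
\sum_{n\ge1}\omega^{-1}\bigl(\eps(b_n-b_{n-1})\bigr)<\infty
\]
for some $\eps>0$ with $\eps b_1\le1$.
\end{cor}

Next we give the optimal replacement for \eqref{E:BM}. Consider the condition
\begin{equation}\label{E:cond}
\lim_{t\to0}\frac{\omega(t)}t=\infty
\qquad\text{and}\qquad
\lim_{\eps\to0}\,\limsup_{t\to0}\frac{\omega(\eps t)}{\omega(t)}=0 .
\end{equation}
It holds for $t^\alpha$ with $0<\alpha<1$, and for $\omega(t)\asymp t\log^\beta(e/t)$ with $\beta>0$.

\begin{cor}\label{C:uniform}
{\rm(a)} Every $f\in\Pw$ satisfies
\[
\log\Gamma_n(f)\le2\log n+C(f)\,n\,\omega(1/n).
\]

{\rm(b)} Under \eqref{E:cond}, the last term can be replaced by $o(n\,\omega(1/n))$.

{\rm(c)} Given positive numbers $\eps_n\to0$, there is $f\in\Pw$ such that
\[
\log\Gamma_n(f)\ge2\log n+\eps_n\,n\,\omega(1/n)\quad\text{for infinitely many }n.
\]
If \eqref{E:cond} fails, this also holds with $\eps_n\equiv1$.
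\end{cor}

Part (a) implies both assertions of Theorem~\ref{T:BM}. Indeed, $\omega^{-1}(2/n)\le2/n$, and $n\,\omega(1/n)\ge cn^{1-\alpha}$ under the additional assumption made there. For very weak moduli, (a) can be attained at all times: if $\omega(t)\asymp1/\log(e/t)$, then Theorem~\ref{T:lower} with $\ell_k=k^{-2}$ gives $\log\Gamma_n(f)\asymp n/\log n$.

In the H\"older classes the answer is particularly simple.

\begin{cor}\label{C:holder}
Let $\omega(t)=t^\alpha$ with $0<\alpha<1$. Every $f\in\Pw$ satisfies
\[
\log\Gamma_n(f)=o(n^{1-\alpha})
\qquad\text{and}\qquad
\sum_{n\ge1}\Bigl(\frac{\log\Gamma_n(f)}n\Bigr)^{1/\alpha}<\infty .
\]
Conversely, if $\eps_n>0$ is non-increasing and $\sum\eps_n^{1/\alpha}<\infty$, then some $f\in\Pw$ satisfies $\log\Gamma_n(f)\ge\eps_nn$ for all $n$.
\end{cor}

Thus the rate $n^{1-\alpha}$ in Theorem~\ref{T:PSB} is never attained. A lower bound $\log\Gamma_n(f)\ge n^{1-\alpha}(\log n)^{-\beta}$ for all large $n$ is possible exactly when $\beta>\alpha$.

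Finally, we find how far the quadratic gap persists below the Lipschitz class. There are three thresholds.

\begin{cor}\label{C:thresholds}
{\rm(a)} The bound $\Gamma_n(f)=O(n^2)$ holds for all $f\in\Pw$ if and only if $\omega(t)=O(t)$.

{\rm(b)} If $\omega(t)=O(t\log(e/t))$, then $\Gamma_n(f)\le n^{2+o(1)}$ for all $f\in\Pw$. Otherwise some $f\in\Pw$ has $\limsup\,\log\Gamma_n(f)/\log n=\infty$.

{\rm(c)} If $\int_0^1dt/\omega(t)=\infty$, then $\liminf\,\log\Gamma_n(f)/\log n\le2$ for all $f\in\Pw$. Otherwise some $f\in\Pw$ has $\log\Gamma_n(f)/\log n\to\infty$.
\end{cor}

For $\omega(t)=t\log(e/t)$, estimate \eqref{E:BM} gives only $n^{C(f)}$, with an exponent depending on $f$.

Several of our tools come from earlier work. We use Denjoy's distortion estimate, as in \cite{PS,B}. Lemma~\ref{L:glaeser} is a Glaeser-type inequality. Versions of it are in \cite[Lemma 1]{B} and \cite[Claim 2]{BM}, and the idea of applying it at the scale $s$ with $s\omega(s)=|f(x)-x|$ is taken from \cite{BM}. Our examples use two mechanisms that appear separately in \cite{B}: slow passages near an almost fixed point, and one oscillation of $f'$ per fundamental interval. The new steps are Lemma~\ref{L:main}, which charges all growth beyond $n^2$ to one summable sequence, and a construction that makes both mechanisms act on the same orbit at every time $n$.

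\section{Growth gap: proof of Theorem~\ref{T:upper}}

Write $\phi(x)=f(x)-x$.

\begin{lem}\label{L:glaeser}
Let $f\in\Pw$ satisfy \eqref{E:M}. Then
\[
|\phi'(x)|\le\frac{|\phi(x)|}{s}+M\omega(s),\qquad x\in[0,1],\quad 0<s\le1 .
\]
\end{lem}

\begin{proof}
At fixed points $\phi'=0$, so let $x$ lie in a component $I$ of $[0,1]\setminus\Fix(f)$. Put $g=|\phi|$ on $I$ and $g=0$ on $\mathbb R\setminus I$. Both $\phi$ and $\phi'$ vanish at the ends of $I$. Hence $g$ is a non-negative $C^1$ function with $|g'(y)-g'(z)|\le M\omega(|y-z|)$ whenever $|y-z|\le1$. For a suitable choice of sign,
\[
0\le g(x\pm s)\le |\phi(x)|-s|\phi'(x)|+Ms\,\omega(s).\qedhere
\]
\end{proof}

We shall measure time by the function
\[
T(s)=\int_s^1\frac{dt}{t\,\omega(t)},\qquad 0<s\le1 .
\]
Since $\omega\le1$, it is a decreasing bijection of $(0,1]$ onto $[0,\infty)$.

\begin{lem}\label{L:main}
There are numbers $m_j\in[0,1]$, $j\ge0$, depending only on $\omega$, with $\sum m_j\le2$ and the following property. Let $N\ge1$ be an integer, let $0<s\le s'\le1$, and suppose that $T(s)-T(s')\le N$. Then, for $j=\lfloor T(s')\rfloor$,
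\[
\log\frac{s'\omega(s')}{s\,\omega(s)}\le2\log(1+N)+\sum_{i=j}^{j+N}\omega(m_i).
\]
\end{lem}

\begin{proof}
The function $L(t)=\omega(t)/t$ is non-increasing, $L(1)=1$, and
\begin{equation}\label{E:split}
\frac{s'\omega(s')}{s\,\omega(s)}=\Bigl(\frac{\omega(s')}{\omega(s)}\Bigr)^2\cdot\frac{L(s)}{L(s')} .
\end{equation}
By concavity, $\omega$ is absolutely continuous and $\omega'(t)\le\omega(t)/t$ almost everywhere. Therefore
\[
\frac1{\omega(s)}-\frac1{\omega(s')}=\int_s^{s'}\frac{\omega'(t)}{\omega(t)^2}\,dt\le T(s)-T(s')\le N .
\]
Multiplying by $\omega(s')\le1$, we see that the first factor in \eqref{E:split} is at most $(1+N)^2$.

To treat the second factor, set
\[
\sigma_i=T^{-1}(i),\qquad d_i=\log\frac{L(\sigma_{i+1})}{L(\sigma_i)}\ge0,\qquad m_i=\frac{d_i}{L(\sigma_i)} .
\]
As $\omega$ increases,
\[
d_i\le\log\frac{\sigma_i}{\sigma_{i+1}}\le\omega(\sigma_i)\int_{\sigma_{i+1}}^{\sigma_i}\frac{dt}{t\,\omega(t)}=\omega(\sigma_i)\le1 .
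\]
This has two consequences. First, $m_i\le\sigma_i$, and so
\[
\omega(m_i)\ge m_iL(\sigma_i)=d_i .
\]
Second, the inequality $d\le2(1-e^{-d})$, valid for $0\le d\le1$, gives
\[
m_i\le\frac2{L(\sigma_i)}-\frac2{L(\sigma_{i+1})},
\]
whence $\sum m_i\le2$. Finally, $[s,s']\subset[\sigma_{j+N+1},\sigma_j]$, so that
\[
\log\frac{L(s)}{L(s')}\le\sum_{i=j}^{j+N}d_i\le\sum_{i=j}^{j+N}\omega(m_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
We may assume that $f$ is not the identity. Let $A=\Gamma_1(f)$, so that $1/A\le f'\le A$.

In each component $I$ of $[0,1]\setminus\Fix(f)$ choose a point $y_I$. Let $J_k^I$, $k\in\mathbb Z$, be the closed interval with end points $f^k(y_I)$ and $f^{k+1}(y_I)$. These intervals cover $[0,1]\setminus\Fix(f)$ and have disjoint interiors. Form a family consisting of the lengths of all the $J_k^I$, the non-zero numbers $m_j$ from Lemma~\ref{L:main}, and the number $1$, all counted with multiplicity. Its sum is at most $4$. Let $\ell$ be its non-increasing rearrangement, and write $S_n=S_n(\ell)$. Then $S_n\ge1$, and $S_{pn}\le pS_n$ for all positive integers $p$. Moreover, the sum of $\omega$ over any $n$ members of the family is at most $S_n$.

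Fix a component $I$, and write $J_k=J_k^I$ and $\lambda_k=|J_k|$. Define $s_k\in(0,1]$ by $s_k\omega(s_k)=\lambda_k$. Let $D$ be the least integer with $D\ge A(1+A+M)$.

\begin{clm}\label{Cl:step}
For every $k\in\mathbb Z$ we have $|T(s_{k+1})-T(s_k)|\le D$.
\end{clm}

\begin{proof}
Let $s$ be the smaller and $s'$ the larger of $s_k,s_{k+1}$. Choose $\xi\in J_k$ with $f'(\xi)=\lambda_{k+1}/\lambda_k$. Since $f(\xi)\in J_{k+1}$,
\[
|\phi(\xi)|\le\lambda_k+\lambda_{k+1}\le(1+A)\,s\,\omega(s).
\]
Lemma~\ref{L:glaeser} yields $|\phi'(\xi)|\le(1+A+M)\omega(s)$. Hence
\[
\log\frac{s'}s\le\log\frac{s'\omega(s')}{s\,\omega(s)}=|\log f'(\xi)|\le A|\phi'(\xi)|\le D\,\omega(s).
\]
It remains to note that $T(s)-T(s')\le\log(s'/s)/\omega(s)$.
\end{proof}

By the claim, $|T(s_{k+n})-T(s_k)|\le Dn$. Lemma~\ref{L:main} with $N=Dn$ now gives
\begin{equation}\label{E:lengths}
\Bigl|\log\frac{\lambda_{k+n}}{\lambda_k}\Bigr|\le2\log(1+Dn)+S_{Dn+1}.
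\end{equation}
The right hand side is at most $2\log n+2\log(1+D)+(D+1)S_n$.

Let $x\in J_k$, and choose $y\in J_k$ with $(f^n)'(y)=\lambda_{k+n}/\lambda_k$. Both $f^i(x)$ and $f^i(y)$ lie in $J_{k+i}$. By the chain rule and \eqref{E:M},
\begin{equation}\label{E:denjoy}
\Bigl|\log(f^n)'(x)-\log\frac{\lambda_{k+n}}{\lambda_k}\Bigr|\le AM\sum_{i=0}^{n-1}\omega(\lambda_{k+i})\le AM\,S_n .
\end{equation}
Adding \eqref{E:lengths} and \eqref{E:denjoy}, and using $S_n\ge1$, we obtain
\[
|\log(f^n)'(x)|\le2\log n+\bigl(2\log(1+D)+D+1+AM\bigr)S_n .
\]
This bound does not depend on $I$ or $k$. At fixed points $(f^n)'=1$, so it holds on all of $[0,1]$.
\end{proof}

\section{Sharpness: proof of Theorem~\ref{T:lower}}

Fix $\ell$ and $K$, and write $S_n=S_n(\ell)$. In this section $C$ denotes constants that may depend on $\omega$, $\ell$ and $K$.

We construct an orbit $(x_k)_{k\in\mathbb Z}$ whose $k$-th step has length comparable to $1/w(k)$, for a suitable function $w$. The factor $n^2$ calls for steps as short as $k^{-2}$. The factor $e^{KS_n}$ calls for steps of length about $\ell_{|k|}$ or more, since these leave room for $f'$ to oscillate. We alternate between the two regimes, in opposite phases at the two ends of the interval. Every $n$ is then served either by $f^n$ or by $f^{-n}$.

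Choose a smooth function $\chi:\mathbb R\to[0,1]$ that vanishes outside $(1,4)$ and equals $1$ on $[2,3]$. For $j\ge0$ put
\[
N_j=4^j,\qquad h_j=\min\{N_j^2,\,1/\ell_{N_j}\},\qquad P_j=(-1)^j[2N_j,3N_j],
\]
and define
\[
w(t)=1+t^2-\sum_{j\ge0}\chi\bigl((-1)^jt/N_j\bigr)\,(1+t^2-h_j),\qquad v=\log w .
\]

\begin{lem}\label{L:w}
The function $w$ is smooth and has the following properties.

{\rm(a)} $w\ge w(0)=1$, $\ w(t)\to\infty$ as $|t|\to\infty$, and $Z=\int_{\mathbb R}dt/w(t)<\infty$.

{\rm(b)} $w=h_j$ on $P_j$, and $w((-1)^{j+1}n)=1+n^2$ for $N_j\le n\le N_{j+1}$.

{\rm(c)} $|v'|\le C/\sqrt w$, $\ |v''|\le C/w$, and $|v(t)-v(t')|\le2\log(1+C|t-t'|)$.
\end{lem}

\begin{proof}
The $j$-th summand vanishes outside the interval $(-1)^j(N_j,N_{j+1})$, and these intervals are disjoint. This gives (b).

On the $j$-th interval, $w$ is a convex combination of $1+t^2$ and $h_j\in[1,N_j^2]$, so $w\ge h_j$ there. Also $h_j\to\infty$, and
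\[
Z\le\pi+\sum_{j\ge0}3N_j\,(N_j^{-2}+\ell_{N_j})<\infty
\]
by Cauchy's condensation test. This gives (a).

On the same interval, and for $r=0,1,2$, the $r$-th derivatives of the two factors of the $j$-th summand are $O(N_j^{-r})$ and $O(N_j^{2-r})$. Hence $|w''|\le C$ on $\mathbb R$. Then $0\le w(t)+sw'(t)+Cs^2$ for all real $s$, which forces $|w'|\le C\sqrt w$. The bounds for $v'$ and $v''$ follow. The last bound holds because $\sqrt w$ is Lipschitz and at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Choose $j_0$ such that $15K\omega(\ell_{N_{j_0}})\le1/3$. For $k\in\mathbb Z$ define $\tau_k$ by
\[
\log(1+\tau_k)=
\begin{cases}
(-1)^{j+1}\,15K\,\omega(\ell_{N_j}), & k\in P_j,\ j\ge j_0,\\
0, & \text{otherwise.}
\end{cases}
\]
Then $|\tau_k|\le1/2$, $\ \tau_k\to0$ as $|k|\to\infty$, and
\begin{equation}\label{E:tau}
|\tau_k|\le30K\,\omega(\ell_{N_j})\quad\text{for }k\in P_j .
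\end{equation}
Let $\rho$ be a smooth function supported in $[-\frac14,\frac14]$, with $\rho(0)=0$, $\rho'(0)=1$ and $|\rho'|\le1$. Put
\[
\psi(t)=\sum_{k\in\mathbb Z}\tau_k\,\rho(t-k),\qquad F(t)=t+1+\psi(t).
\]
The map $F$ is a diffeomorphism of $\mathbb R$ with $F(t)>t$, $\ F(k)=k+1$ and $F'(k)=1+\tau_k$. It sends $U_k=[k-\frac12,k+\frac12]$ onto $U_{k+1}$.

We transfer $F$ to the interval by the diffeomorphism
\[
H:\mathbb R\to(0,1),\qquad H(t)=\frac1Z\int_{-\infty}^t\frac{du}{w(u)} .
\]
That is, we set $f=H\circ F\circ H^{-1}$ on $(0,1)$, $f(0)=0$ and $f(1)=1$. This is a homeomorphism with $\Fix(f)=\{0,1\}$. For every $m\in\mathbb Z$,
\begin{equation}\label{E:chain}
\log(f^m)'(H(t))=v(t)-v(F^m(t))+\log(F^m)'(t).
\end{equation}

\begin{clm}
The map $f$ belongs to $\Pw$.
\end{clm}

\begin{proof}
By \eqref{E:chain}, $\log f'\circ H=u_0+u_1$, where
\begin{align*}
u_0(t)&=v(t)-v(t+1),\\
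u_1(t)&=v(t+1)-v(t+1+\psi(t))+\log(1+\psi'(t)).
\end{align*}
By Lemma~\ref{L:w}(c), the values of $w$ on any interval of length $1$ are uniformly comparable. Hence $|u_0'|\le C/w=CZH'$, and $u_0\circ H^{-1}$ is Lipschitz.

The function $u_1$ vanishes at the ends of each $U_k$. Since $v'$ and $v''$ are bounded, $|u_1'|\le C|\tau_k|$ on $U_k$. Let $\mu_k$ be the length of $H(U_k)$. On $U_k$ the quantities $H'$, $\mu_k$ and $1/w(k)$ are uniformly comparable. If $\tau_k\ne0$, then $k\in P_j$ for some $j$, and
\[
\ell_{N_j}\le1/h_j=1/w(k)\le C\mu_k .
\]
So \eqref{E:tau} gives $|\tau_k|\le C\omega(\mu_k)$ for all $k$. Consequently, for $x,y\in H(U_k)$,
\[
|u_1(H^{-1}x)-u_1(H^{-1}y)|\le C\,\frac{\omega(\mu_k)}{\mu_k}\,|x-y|\le C\omega(|x-y|).
\]
Suppose now that $x$ and $y$ lie in different intervals $H(U_k)$. Compare each of them with the end point of its own interval that lies between $x$ and $y$. As $u_1\circ H^{-1}$ vanishes at these end points, the same bound holds with $2C$.

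Thus $\log f'$ has modulus of continuity $O(\omega)$ on $(0,1)$. Moreover, $u_0$ and $u_1$ tend to $0$ at $\pm\infty$, because $v'\to0$ and $\tau_k\to0$. Hence $f\in\Diff_0^\omega[0,1]$ and $f'(0)=f'(1)=1$, so $\gamma(f)=1$.
\end{proof}

\begin{clm}\label{Cl:low}
There is $C_0$ such that $\log\Gamma_n(f)\ge2\log n+KS_n-C_0$ for all $n\ge1$.
\end{clm}

\begin{proof}
Let $N_j\le n<N_{j+1}$. By \eqref{E:chain} and Lemma~\ref{L:w},
\begin{align*}
\log(f^n)'(H(-n))&=\log(1+n^2)+\sum_{k=-n}^{-1}\log(1+\tau_k) &&\text{if $j$ is even,}\\
\log(f^{-n})'(H(n))&=\log(1+n^2)-\sum_{k=0}^{n-1}\log(1+\tau_k) &&\text{if $j$ is odd.}
\end{align*}
We have $\tau_k\ge0$ for $k<0$ and $\tau_k\le0$ for $k\ge0$. So in both cases every $k$ makes a non-negative contribution. Let $\mathcal I$ be the set of those $i\in\{j-1,j-3,\dots\}$ for which $i\ge j_0$. In both cases the range of summation contains all integers of $P_i$ for $i\in\mathcal I$. Therefore
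\[
\log\Gamma_n(f)\ge2\log n+K\sum_{i\in\mathcal I}15N_i\,\omega(\ell_{N_i}).
\]
The block $[N_i,N_{i+2})$ contains $15N_i$ integers $k$, and each of them satisfies $\ell_k\le\ell_{N_i}$. The blocks with $i\in\mathcal I$ cover all $k$ with $N_{j_0+1}\le k\le n$. Hence the last sum is at least $S_n-N_{j_0+1}$.
\end{proof}

\begin{clm}\label{Cl:up}
We have $\log\Gamma_n(f)\le2\log n+CS_n$ for all $n\ge1$.
\end{clm}

\begin{proof}
Let $t\in U_k$. Then $F^i(t)\in U_{k+i}$ for all $i$, so \eqref{E:chain} and Lemma~\ref{L:w}(c) give
\[
|\log(f^n)'(H(t))|\le2\log(1+C(n+1))+2\sum_{i=k}^{k+n-1}|\tau_i| .
\]
If $i\in P_j$, then $\lceil|i|/3\rceil\le N_j$. By \eqref{E:tau}, $|\tau_i|\le30K\omega(\ell_{\lceil|i|/3\rceil})$ for all $i\ne0$, while $\tau_0=0$. Each index $\lceil|i|/3\rceil$ arises from at most six values of $i$, so the sum is at most $180KS_n$. Additive constants are absorbed because $S_n\ge S_1>0$.
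\end{proof}

To remove the constant $C_0$, choose a positive integer $p$ with $2\log p\ge C_0$. The map $f^p$ lies in $\Pw$ and fixes only $0$ and $1$. We have $\Gamma_n(f^p)=\Gamma_{pn}(f)$ and $S_n\le S_{pn}\le pS_n$. By Claims~\ref{Cl:low} and~\ref{Cl:up}, $f^p$ satisfies both inequalities of the theorem.
\end{proof}

\section{Rates of growth: proofs of Corollaries~\ref{C:test}--\ref{C:thresholds}}

We recall the Tomi\'c--Weyl inequality \cite[Chapter 4]{MOA}. Let $(u_k)$ and $(v_k)$ be non-increasing sequences in $[0,1]$ with $\sum_{k\le n}u_k\le\sum_{k\le n}v_k$ for all $n$. Then $\sum_{k\le n}\Psi(u_k)\le\sum_{k\le n}\Psi(v_k)$ for all $n$ and every continuous increasing convex function $\Psi$ on $[0,1]$. We apply it with $\Psi=\omega^{-1}$ and $v_k=\omega(\ell_k)$. For admissible $\ell$ and non-increasing $u_k\ge0$, it gives
\begin{equation}\label{E:TW}
\sum_{k\le n}u_k\le S_n(\ell)\ \text{ for all }n\quad\Longrightarrow\quad\sum_{k\ge1}\omega^{-1}(u_k)<\infty .
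\end{equation}

We also need a supply of test sequences. Given positive integers $n_1<n_2<\cdots$, put $\ell_k=\sum_{i:\,n_i\ge k}2^{-i}/n_i$. This sequence is admissible, with sum $1$, and
\begin{equation}\label{E:testseq}
S_{n_i}(\ell)\ge n_i\,\omega(2^{-i}/n_i)\ge2^{-i}n_i\,\omega(1/n_i).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{C:test}]
Suppose that $f$ exists, and take $C$ and $\ell$ from Theorem~\ref{T:upper}. With $S_0(\ell)=0$, the sequence $CS_n(\ell)$ is a non-decreasing concave majorant of $\log(a_n/n^2)$. Hence $b_n\le CS_n(\ell)$. Now apply \eqref{E:TW} to $u_k=(b_k-b_{k-1})/C$.

Conversely, if the series converges, then
\[
\ell_k=\max\{\omega^{-1}(\eps(b_k-b_{k-1})),\,k^{-2}\}
\]
is admissible and $S_n(\ell)\ge\eps b_n$. Apply Theorem~\ref{T:lower} with $K=1/\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:uniform}]
Take $\ell$ from Theorem~\ref{T:upper}. Jensen's inequality and concavity give $S_n(\ell)\le4n\,\omega(1/n)$, which proves (a).

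Given $\eps\in(0,1)$, choose $m$ with $\sum_{k>m}\ell_k\le\eps$. Jensen's inequality now gives $S_n(\ell)\le m+n\,\omega(\eps/n)$. Divide by $n\,\omega(1/n)$, let $n\to\infty$, and then let $\eps\to0$. Under \eqref{E:cond} this proves (b).

For (c), choose $n_i$ with $\eps_{n_i}\le2^{-i}$, and use \eqref{E:testseq} together with Theorem~\ref{T:lower}. It remains to consider the case when \eqref{E:cond} fails. If its first part fails, then $n\,\omega(1/n)$ is bounded, and it suffices to take $K$ large in Theorem~\ref{T:lower}. If its second part fails, there is $c>0$ such that, for each $i$, the inequality $\omega(2^{-i}t)\ge c\,\omega(t)$ has arbitrarily small solutions $t>0$. For such a $t$, the integer $n=\lfloor1/t\rfloor$ satisfies $\omega(2^{-i}/n)\ge\frac c2\,\omega(1/n)$. Choose the $n_i$ in this way, and use the first inequality in \eqref{E:testseq} with $K=2/c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:holder}]
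The first assertion is a case of Corollary~\ref{C:uniform}(b). Hardy's inequality \cite[Theorem 326]{HLP} with exponent $1/\alpha$ gives
\[
\sum_{n\ge1}\Bigl(\frac1n\sum_{k\le n}\ell_k^\alpha\Bigr)^{1/\alpha}\le(1-\alpha)^{-1/\alpha}\sum_{k\ge1}\ell_k .
\]
Since also $\sum(n^{-1}\log n)^{1/\alpha}<\infty$, the second assertion follows from Theorem~\ref{T:upper}. For the converse, apply Theorem~\ref{T:lower} with $\ell_k=(\eps_k/\eps_1)^{1/\alpha}$ and $K=\eps_1$. Then $KS_n(\ell)\ge n\eps_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:thresholds}]
(a) If $\omega(t)=O(t)$, use Corollary~\ref{C:uniform}(a). Otherwise $n\,\omega(1/n)\to\infty$, and we use Corollary~\ref{C:uniform}(c) with $\eps_n=(n\,\omega(1/n))^{-1/2}$.

(b) The modulus $\omega_0(t)=t\log(e/t)$ satisfies \eqref{E:cond}. If $\omega=O(\omega_0)$, then $\Pw\subset\mathcal P_{\omega_0}$, and Corollary~\ref{C:uniform}(b) gives $\log\Gamma_n(f)\le(2+o(1))\log n$. Otherwise there are $n_1<n_2<\cdots$ with $n_i\,\omega(1/n_i)\ge4^i\log n_i$. Then \eqref{E:testseq} gives $S_{n_i}(\ell)\ge2^i\log n_i$, and Theorem~\ref{T:lower} applies.

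(c) Suppose that $\liminf\,\log\Gamma_n(f)/\log n>2$ for some $f\in\Pw$. By Theorem~\ref{T:upper} there are an admissible $\ell$ and $c\in(0,1)$ such that $S_n(\ell)\ge\sum_{k\le n}c/k$ for all $n$. By \eqref{E:TW},
\[
\int_0^1\Bigl\lfloor\frac c{\omega(t)}\Bigr\rfloor\,dt=\sum_{k\ge1}\omega^{-1}(c/k)<\infty ,
\]
so $1/\omega$ is integrable.

Conversely, let $1/\omega$ be integrable. Put
\[
G(t)=\int_0^t\frac{du}{\omega(u)},\qquad q(t)=\sqrt{G(1)/G(t)} .
\]
Then $q/\omega$ is a decreasing bijection of $(0,1]$ onto $[1,\infty)$, with integral $2G(1)$. Define $\ell_k$ by $q(\ell_k)/\omega(\ell_k)=k$. We have $\sum\ell_k\le2G(1)$, so $\ell$ is admissible. Moreover $k\,\omega(\ell_k)=q(\ell_k)\to\infty$, and hence $S_n(\ell)/\log n\to\infty$. Theorem~\ref{T:lower} provides the required diffeomorphism.
\end{proof}

\end{document}
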